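\documentclass[11pt, leqno, letterpaper]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Stochastic Recursions and the S-Shape Conjecture]{On the phase diagram of a linear stochastic recursion and the S-shape conjecture for the perturbed Gelfand problem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the moment Lyapunov exponents of the recursion $x_{i+1}=a_ix_i+b_i$ when the multipliers are driven by the spherical means of a Gaussian free field in a $D$-dimensional ball. The phases of this model are stable solutions of $\Delta u+\mu f(u)=0$ with a constant boundary value. For $1\le D\le 9$, and for every increasing, eventually concave $f>0$ such that $f/f'$ is increasing with positive second derivative, we prove that there are at most two stable branches and at most one critical point at which they merge. For $D\le2$ the solution curve is either monotone or exactly S-shaped. It follows that the Lyapunov exponents of all real positive orders have one line of first-order transitions, ending at one critical point. For the Arrhenius nonlinearity the same theorem proves the S-shape conjecture for the perturbed Gelfand problem in the disk, over the whole range of activation energies.
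\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Linear recursions with random coefficients are basic models of growth in a fluctuating environment. For independent coefficients their theory goes back to Kesten \cite{Kesten}. Strongly correlated multipliers bring a new effect: the growth rates of the moments can undergo phase transitions \cite{Pirjol1,PZ,Pirjol2}.

We consider, for $0\le i<n$, the recursion
\begin{equation}\label{rec}
x_{i+1}=a_ix_i+b_i,\qquad a_i=1+\rho\, e^{Z_i-\frac12\mathrm{Var}\,Z_i},
\end{equation}
where $x_0,\rho>0$ and the $b_i\ge0$ are i.i.d.\ and independent of the $Z_i$. The driver is a Brownian motion $W$ run with a deterministic clock,
\begin{equation}\label{clock}
Z_i=\sqrt{2\beta/n}\;W(\tau(i/n)),\qquad
\tau(y)=\frac1{D^2}\int_0^y(1-\xi)^{\frac2D-2}d\xi ,
\end{equation}
with $\beta>0$ and $D$ a positive integer. For $D=1$ this is the model of Pirjol and Zhu \cite{PZ}. For $D\ge2$ the volatility grows with time, and the $Z_i$ are the spherical means of a Gaussian free field in the unit ball $B\subset\mathbb R^D$. The quantities of interest are the Lyapunov exponents
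\begin{equation}\label{lyap}
\lambda_q(\rho,\beta)=\lim_{n\to\infty}\frac1n\log\mathbb E[x_n^q],\qquad q>0 .
\end{equation}

For $D=1$ and integer $q$, Pirjol and Zhu proved that the limit exists, that it has a first-order transition when $\rho$ is small, and that it is analytic when $\rho$ is large. Their numerical solution shows one transition line with one critical point. The question behind this picture is how many phases can compete. In every dimension the phases are stable solutions of
\begin{equation}\label{EL}
\Delta u+\mu f(u)=0\ \text{ in }B,\qquad u=b\ \text{ on }\partial B,
\end{equation}
with $f(u)=e^u/(1+e^u)$, $b=\log\rho$ and $\mu=2q\beta$.

The same question has a long history in combustion theory \cite{BE}. Steady temperature profiles under the Arrhenius law are the positive solutions of the perturbed Gelfand problem
\begin{equation}\label{gelfand}
\Delta v+\Lambda\exp\Big(\frac{v}{1+\varepsilon v}\Big)=0\ \text{ in }B,\qquad v=0\ \text{ on }\partial B,
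\end{equation}
where $\varepsilon>0$ is the inverse activation energy. This is (\ref{EL}) with $f(u)=e^{-1/u}$ and $b=\varepsilon$. The \emph{S-shape conjecture} states that for $D=1,2$ there is a number $\varepsilon_c$ such that the solution curve is monotone for $\varepsilon\ge\varepsilon_c$ and has exactly two turning points for $\varepsilon<\varepsilon_c$. Its origin is the work of Parter \cite{Parter}, and it is stated in this form for the disk by Korman, Li and Ouyang \cite{KLO}.

In one dimension, where the curve is given by a quadrature, the conjecture was proved by Huang and Wang \cite{HW}. Earlier work includes \cite{HM,KL} and a computer-assisted proof, for which see \cite{KLO}. In the disk, Du and Lou \cite{DL} proved the S-shape for sufficiently small $\varepsilon$, and a simpler proof is in \cite{KLO}. Both arguments perturb from a limiting problem at $\varepsilon=0$. To our knowledge the conjecture in the disk has remained open. For $3\le D\le9$ and small $\varepsilon$ the curve has many turning points \cite{JL,Dancer}, so in these dimensions the natural question concerns the stable solutions.

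We answer these questions under one structural condition, the convexity of
\[
\Phi=f/f' .
\]
For the recursion $\Phi(u)=1+e^u$, and for the Arrhenius law $\Phi(u)=u^2$. Our main result, Theorem~\ref{curve}, says that for $1\le D\le9$ there is a threshold $b_c$ with the following properties. For $b\ge b_c$ the solution of (\ref{EL}) is unique. For $b<b_c$ there are exactly two stable branches, and if $D\le2$ they are joined by one unstable branch without turning points. This gives the complete phase diagram of (\ref{lyap}) in Theorem~\ref{phase}, and the S-shape conjecture in Theorem~\ref{comb}.

The usual bifurcation method finds the direction of a turning point from a second derivative of the solution curve, using test functions built from $u$ and $ru_r$ \cite{KLO97,OS}. We use these test functions too. Near the critical point, however, the second derivative takes both signs, and one needs the third. The new step is an identity that expresses the third derivative as an integral of $\Phi''$ against a weight, together with differential equations that determine the sign of the weight. No numerical computation is used.

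The plan of the paper is as follows. Section~\ref{LDP} derives the variational formula for $\lambda_q$, and Section~\ref{Var} analyzes its Euler-Lagrange equation. The third derivative is treated in Section~\ref{Crit}, and the main theorem is proved in Section~\ref{Curve}. Phase transitions and critical exponents are the subject of Section~\ref{Phase}. Section~\ref{Comb} contains the application to combustion. The algebra needed in Section~\ref{Crit} is carried out in the Appendix.

\section{Lyapunov Exponent and Large Deviations}
\label{LDP}

Let $\langle\cdot\rangle$ denote the average over $B$. Suppose that $f$ is smooth, positive and increasing on $\mathbb R$, with $f(u)=o(u)$ as $u\to+\infty$, and let $F'=f$. Define
\begin{equation}\label{free}
\mathcal F(b,\mu)=\sup_{u\in b+H^1_0(B)}\Big\langle F(u)-\frac{|\nabla u|^2}{2\mu}\Big\rangle .
\end{equation}
The supremum is attained, by the direct method, and every maximizer is a smooth solution of (\ref{EL}). Any solution of (\ref{EL}) satisfies $u>b$ in $B$. It is therefore radial, by the theorem of Gidas, Ni and Nirenberg \cite{GNN} that a positive solution of a Dirichlet problem in a ball with a $C^1$ autonomous nonlinearity is radial.

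\begin{theorem}\label{LyapThm}
Let $q>0$ be real and $\mathbb E[b_0^q]<\infty$. The limit (\ref{lyap}) exists and equals
\[
\lambda_q(\rho,\beta)=q\,\mathcal F(\log\rho,2q\beta),\qquad F(u)=\log(1+e^u).
\]
\end{theorem}

\begin{proof}
As in \cite{PZ}, we have $x_0\prod a_i\le x_n\le(x_0+\sum b_i)\prod a_i$. The $q$-th moment of $x_0+\sum b_i$ grows at most polynomially, so it suffices to treat $\prod a_i^q$. The function $\tau$ is increasing and integrable on $(0,1)$. Hence $\sum\mathrm{Var}\,Z_i=O(1)$ and $\sum\mathbb E|Z_i|=O(\sqrt n)$. Since $F$ is 1-Lipschitz, we may replace $\log\prod a_i^q$ by $\Psi=q\sum F(b+Z_i)$, where $b=\log\rho$.

Write $Z$ as a linear function of a standard Gaussian vector $\xi$. Then
\[
\sup_k\Big\{\mathbb E\Psi(\xi+k)-\tfrac12|k|^2\Big\}\le\log\mathbb E e^{\Psi(\xi)}
\le\mathbb E\sup_k\Big\{\Psi(\xi+k)-\tfrac12|k|^2\Big\}.
\]
Both bounds follow from the Gibbs principle $\log\mathbb Ee^{\Psi}=\sup_Q\{\int\Psi\,dQ-\mathrm{Ent}(Q)\}$, where $\mathrm{Ent}$ is the entropy relative to the law of $\xi$. For the first, take translates of that law. For the second, use Talagrand's inequality \cite{Talagrand}: there is a coupling of $X\sim Q$ and $\xi$ with $\mathbb E|X-\xi|^2\le2\,\mathrm{Ent}(Q)$. Moreover $|\Psi(\xi+k)-\Psi(k)|\le q\sum|Z_i(\xi)|$. Therefore
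\[
\frac1n\log\mathbb Ee^{\Psi}=\sup_\psi\Big\{q\int_0^1F\big(b+\psi(\lfloor ny\rfloor/n)\big)dy-\frac{\|\psi\|^2}{4\beta}\Big\}+O(n^{-1/2}),
\]
where $\psi(0)=0$ and $\|\psi\|^2=\int_0^1\psi'^2/\tau'\,dy$.

We have $|\psi(y)-\psi(y')|\le\|\psi\|\,|\tau(y)-\tau(y')|^{1/2}$. Thus the supremum can be restricted to a fixed ball in this norm, and on that ball $\lfloor ny\rfloor/n$ can be replaced by $y$ with a uniform error $o(1)$. The substitution $y=1-r^D$, $u=b+\psi$ turns $\|\psi\|^2$ into $\langle|\nabla u|^2\rangle$. We obtain $q$ times the supremum (\ref{free}) over radial functions, which is the full supremum.
\end{proof}

\begin{remark}
Let $\phi$ be the free field whose Cameron-Martin norm is $\langle|\nabla\psi|^2\rangle^{1/2}$ on $H^1_0(B)$. Divide $B$ into $n$ cells of equal volume, with diameters tending to zero, and let $Z_i$ be $\sqrt{2\beta/n}$ times the mean of $\phi$ over the $i$-th cell. Theorem~\ref{LyapThm} holds for this driver too. Indeed, the Sobolev inequality gives $\max_i\mathrm{Var}\,Z_i\to0$, so the errors in the proof are $o(n)$. The cell version of (\ref{free}) is at most $\mathcal F$ by Jensen's inequality, and testing it with a maximizer of (\ref{free}) shows that it converges to $\mathcal F$. Here $\prod a_i$ is the partition function of a lattice gas in a random field. Its mean is the partition function of a lattice gas whose attraction is the Green function of $B$. Related self-gravitating systems are studied in \cite{MS,Bakhti}.
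\end{remark}

\section{The Variational Problem}
\label{Var}

From now on $f$ is any function with the following properties.

\begin{assumption}\label{A}
The function $f$ is smooth on $I=(u_*,\infty)$, where $-\infty\le u_*<\infty$, and $f>0$, $f'>0$. The ratio $\Phi=f/f'$ satisfies $\Phi'>0$ and $\Phi''>0$ on $I$, and $\Phi'(u)>1$ for large $u$.
\end{assumption}

The last condition gives $f(u)=o(u)$ as $u\to\infty$. Problem (\ref{EL}) involves only the values of $f$ on $[b,\infty)$. Given $b_0\in I$, extend $\Phi'$ from $[b_0,\infty)$ to a smooth positive function on $\mathbb R$ with positive derivative, whose integral over $(-\infty,b_0)$ is less than $\Phi(b_0)$. This changes $f$ only below $b_0$ and makes $I=\mathbb R$. \emph{In this section and the next we assume that $I=\mathbb R$.} There is then a unique $u_1$ with $\Phi'(u_1)=1$. Since $f''=f(1-\Phi')/\Phi^2$, we have $f''>0$ below $u_1$ and $f''<0$ above it.

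\subsection{Solution of the Euler-Lagrange equation}

For real $D\ge1$, let $u(r;a)$ solve
\[
u_{rr}+\frac{D-1}ru_r+f(u)=0,\qquad u(0)=a,\quad u_r(0)=0 .
\]
Put
\[
s=r^2,\qquad V=\frac{r^D}D,\qquad p=-ru_r,\qquad
g=\frac{Dp}{s}=\frac1V\int_0^rf(u(y))\,y^{D-1}dy .
\]
Then $f(u)<g<f(a)$ for $r>0$, and $u_s=-g/(2D)$. The function $u$ is smooth in $(s,a,D)$ up to $s=0$, and analytic if $f$ is. This follows from the implicit function theorem in $C[0,1]$, applied to the Volterra equation for $\xi\mapsto u(\sqrt{s\xi};a)$.

The solution reaches each level $x<a$ at a unique value $s=S(a,x)$, and at that level
\begin{equation}\label{bounds}
\frac{2D(a-x)}{f(a)}\le S(a,x)\le\frac{2D(a-x)}{f(x)},\qquad
p\ge\frac{2(a-x)f(x)}{f(a)} .
\end{equation}
The solutions of (\ref{EL}) are the functions $u(\sqrt\mu\,r;a)$ with $S(a,b)=\mu$. Thus the graph of $S(\cdot,b)$ is the solution curve. By (\ref{bounds}) it runs from $0$ to $\infty$ as $a$ runs from $b$ to $\infty$.

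Let $L=\partial_r^2+\frac{D-1}r\partial_r+f'(u)$ and $w=u_a$. We have
\begin{equation}\label{L}
Lw=0,\qquad L1=f',\qquad Lu=uf'-f,\qquad Lp=2f,
\end{equation}
and Green's formula
\begin{equation}\label{green}
\int_{r_1}^{r_2}w\,L\zeta\;r^{D-1}dr=\Big[r^{D-1}(w\zeta_r-\zeta w_r)\Big]_{r_1}^{r_2}.
\end{equation}
Note that $S_a=2Dw/g$. Let $\ell(a)$ be the value of $u$ at the first zero of $w$, with $\ell(a)=-\infty$ if there is no zero. We call a solution of (\ref{EL}) \emph{stable}, \emph{marginal} or \emph{unstable} if the first Dirichlet eigenvalue of $-\Delta-\mu f'(u)$ is positive, zero or negative. By Sturm's theorem these cases are $b>\ell(a)$, $b=\ell(a)$ and $b<\ell(a)$. Our goal is to show that $\ell$ is unimodal.

\subsection{Variations at a fixed level}

We regard $s,V,p,g$ as functions of the level $x$ and of a smooth parameter $\alpha$ with $da/d\alpha>0$. A dot denotes $\partial_\alpha$ at fixed $x$. We normalize $w$ to be $\partial_\alpha u$ at fixed $r$. Along a solution we use $t=-\log r$, so that $X_t=pX_x$. Define
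\begin{gather*}
\sigma=\frac{\dot s}s,\qquad \eta=\frac{\dot g}g,\qquad \omega=\frac{\dot p}p=\sigma+\eta,\qquad
\nu=D\Big(1-\frac fg\Big),\qquad P=\frac p\Phi,\\
M=V(g-f),\qquad K=\tfrac12pVg,\qquad J=K\eta,
\end{gather*}
where $f$ and $\Phi$ are evaluated at $x$. We have $0<\nu<D$, $M>0$ and $w=p\sigma/2$. The equation for $u$ gives
\begin{equation}\label{base}
\begin{gathered}
(\log s)_t=-2,\qquad(\log g)_t=\nu,\qquad(\log p)_t=\nu-2,\\
\nu_t=(D-\nu)(\nu-P),\qquad M_x=-f'V .
\end{gathered}
\end{equation}
Since $\partial_\alpha$ commutes with $\partial_x$,
\begin{equation}\label{rule}
(\dot X)_t=(X_t)^{\displaystyle\cdot}-\omega X_t .
\end{equation}
Together with $\dot\nu=(D-\nu)\eta$, this yields
\begin{equation}\label{first}
\sigma_t=2\omega,\qquad\eta_t=(D-\nu)\eta-\nu\omega .
\end{equation}

We write $X\simeq(a-x)^m$ if $X/(a-x)^m$ is smooth in $(x,a)$ up to $x=a$ and positive there. Thus $s\simeq a-x$, $p\simeq a-x$, $V\simeq(a-x)^{D/2}$ and $\sigma\simeq(a-x)^{-1}$.

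\begin{lemma}\label{firstorder}
For all $x<a$ we have $J_x=-\dot M$ and
\begin{equation}\label{identity}
K\omega-\Phi\dot M-\Phi'J=\int_x^a\Phi''J\,d\xi .
\end{equation}
Moreover $J\simeq(a-x)^{D/2+1}$ and $\eta\simeq1$. For $\ell(a)\le x<a$,
\begin{equation}\label{signs}
J>0,\qquad\eta>0,\qquad P>\min(2,\nu).
\end{equation}
\end{lemma}

\begin{proof}
Differentiating the definition of $M$ gives
\begin{equation}\label{Mdot}
\dot M=\frac{M\dot V}V+\frac{2J}p=\frac Kp(2\eta+\nu\sigma).
\end{equation}
From $(\log K)_t=2\nu-2-D$ and (\ref{first}) we get
\[
J_t=-K(2\eta+\nu\sigma)=-p\dot M,\qquad(K\omega)_t=-K(D-\nu)\sigma=-pf\dot V .
\]
Since $\dot M_x=-f'\dot V$, the $x$-derivative of the left side of (\ref{identity}) is $-\Phi''J$. Each of $K\omega$, $\dot M$ and $J$ vanishes as $x\to a$. This proves (\ref{identity}), and also
\[
J(x)=\int_x^a(\xi-x)f'(\xi)\dot V(\xi)\,d\xi .
\]
The behavior of $J$ and $\eta$ at $x=a$ follows. For $\xi>\ell(a)$ we have $\dot V>0$, so $J>0$ and $\eta>0$ for $x\ge\ell(a)$. The left side of (\ref{identity}) is then positive. By (\ref{Mdot}) and $\Phi'>0$, this gives $P(\eta+\sigma)>2\eta+\nu\sigma$.
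\end{proof}

\begin{lemma}\label{threshold}
For $1\le D\le9$, the function $\ell$ is finite and smooth in $(a,D)$. There is an absolute constant $C$ such that $p(x)\le Cp(\ell(a))$ for $\ell(a)\le x<a$. Finally, $\ell(a)\to-\infty$ as $a\to\pm\infty$.
\end{lemma}

\begin{proof}
Let $\nu_0=1/2$ if $D<2$ and $\nu_0=19/10$ otherwise. We follow the solution outward while $w>0$. By (\ref{base}) and (\ref{signs}), both $\nu$ and $p$ increase with $r$ whenever $\nu\le\nu_0$. Suppose that $w>0$ and $\nu<\nu_0$ for all $r$. Then $P\ge p/\Phi(a)\to\infty$, so $r\nu_r\to\infty$, which is impossible.

Once $\nu$ reaches $\nu_0$ it stays above $\nu_0$. From then on, by (\ref{first}), the positive function $\delta=\eta/\sigma$ satisfies
\[
r\delta_r=2\delta^2+(2\nu+2-D)\delta+\nu\ge\tfrac14(1+\delta^2).
\]
Hence $w$ vanishes before $\log r$ has increased by a further $2\pi$. During this last stage $rp_r/p\ge-7$, which gives the bound on $p$. The zero of $w$ is simple, so $\ell$ is smooth.

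Since $\ell(a)<a$, only the limit $a\to+\infty$ remains. Fix $c>u_1$ and set
\[
\zeta=\Phi(c)+\Phi'(c)(u-c)+\tfrac12(\Phi'(c)-1)p .
\]
By (\ref{L}), $L\zeta=f'\,[\Phi(c)+\Phi'(c)(u-c)-\Phi(u)]\le0$. Given $b$, the last bound in (\ref{bounds}) shows that for large $a$ we have $\zeta>0$ wherever $u\ge b$. If $\ell(a)\ge b$, then (\ref{green}), taken from $0$ to the first zero of $w$, has a nonpositive left side and a positive right side. So $\ell(a)<b$.
\end{proof}

\section{The Critical Point}
\label{Crit}

On the curve $b=\ell(a)$ we have $S_a=0$. Also $S_x=-2D/g$, so (\ref{signs}) gives $S_{ab}>0$ there. Consequently
\begin{equation}\label{ell}
\ell'=-\frac{S_{aa}}{S_{ab}},\qquad\text{and}\qquad\ell''=-\frac{S_{aaa}}{S_{ab}}\quad\text{when }\ell'=0 .
\end{equation}
We call $(a,b)$ a \emph{cusp} if $b=\ell(a)$ and $S_{aa}(a,b)=0$.

\begin{theorem}\label{cusp}
Let $1\le D\le9$. At every cusp $S_{aaa}>0$. Equivalently, every critical point of $\ell$ is a nondegenerate maximum.
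\end{theorem}

Fix a cusp $(a,b)$ and let $R^2=S(a,b)$. By (\ref{signs}) we may take as the parameter $\alpha$ the value of $g$ at the level $b$. All dotted quantities are now evaluated at the cusp. At $x=b$ we have
\begin{equation}\label{initial}
\dot s=\ddot s=0,\qquad\dot g=1,\qquad\ddot g=\dddot g=0,
\end{equation}
and $\kappa=\dddot V(b)$ has the sign of $S_{aaa}$.

\subsection{Second variations}

Let $\theta=\sigma/\eta$ and
\[
\Pi=-\frac{\ddot s}s-2\sigma\eta,\qquad
\Xi=-p\Big(\frac\theta p\Big)^{\displaystyle\cdot},\qquad
\Gamma=\frac{\ddot g}{\dot g}+D\sigma .
\]
Let $z=\partial_\alpha^2u$ at fixed $r$. The following relations are derived in the Appendix:
\begin{align}
\Pi&=\tfrac12\nu\sigma^2-2z/p,\label{Pi}\\
\Xi_t&=\big(2\nu(1+\theta)+2-D\big)\Xi+2\omega\big(2+(\nu+2-D)\theta\big),\label{Xi}\\
\Gamma_t&=\nu(\Xi+2\omega).\label{Gamma}
\end{align}

\begin{lemma}\label{second}
At a cusp we have $b<u_1<a$, and $\Pi,\Xi,\Gamma$ are positive for $b<x<a$.
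\end{lemma}

\begin{proof}
Let $\alpha_0$ be the parameter of the cusp. By (\ref{initial}), we have $u(R)=b$ and $u_r(R)=-R\alpha/D$ up to errors $O(|\alpha-\alpha_0|^3)$. So $z(R)=z_r(R)=0$. Since $Lz=-f''w^2$, Green's formula gives
\begin{equation}\label{zw}
r^{D-1}(wz_r-zw_r)=-\int_0^rf''(u)\,w^3\,y^{D-1}dy .
\end{equation}
Both sides vanish at $r=R$, so $f''(u)$ changes sign and $b<u_1<a$. The integrand is first negative and then positive. Hence the right side is positive for $0<r<R$, and $z/w$ increases to its limit $0$ at $r=R$. Thus $z<0$, and $\Pi>0$ by (\ref{Pi}).

Next let $\chi=w_t/w$. By (\ref{base}) and (\ref{first}), $\chi=\nu+2/\theta$. The inhomogeneous term in (\ref{Xi}) therefore has the sign of $\chi-(D-2)$. It is positive near $x=b$, where $\theta=0$. The equation $Lw=0$ reads
\[
\chi_t=-\chi\big(\chi-(D-2)\big)-r^2f' ,
\]
so $\chi_t<0$ whenever $\chi=D-2$. As $x$ increases, the inhomogeneous term thus changes sign at most once, from positive to negative. After multiplication by an integrating factor, $\Xi$ first increases and then possibly decreases. By (\ref{initial}), $\Xi(b)=0$. Since $\theta/p\simeq(a-x)^{-2}$, we have $\Xi>0$ near $x=a$. Hence $\Xi>0$ on $(b,a)$.

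Finally $\Gamma(b)=0$, and $\Gamma_t>0$ by (\ref{Gamma}).
\end{proof}

\subsection{Third variations}

Define
\begin{gather*}
A_1=\eta+\Big(1-\frac D2\Big)\sigma,\qquad
A_2=3A_1+(D-1)\sigma,\qquad
G=3\Gamma-2(D-1)\sigma,\\
T=A_2\Gamma+(D-1)\Pi,\qquad
N=\frac{\ddot J\dot M-J\dddot M}M .
\end{gather*}
In the Appendix we show that
\begin{align}
\Big(\frac{\ddot J}J\Big)_x&=\frac{MN}{J^2},\qquad N_x=\frac{2f'VJ^2}{pM^2}\,T,\label{N}\\
T&=(D-1)\eta\Xi+A_1G,\label{T2}\\
T_t&=2T+\nu\big[A_2(\Xi+2\omega)-(\eta+\omega)G\big].\label{Tt}
\end{align}
Thus the third variations are governed by $T$, which involves only first and second variations.

\begin{lemma}\label{third}
Let $D\ge1$. If $\kappa\le0$ at a cusp, then $\kappa<0$, and $P<\nu$ at $x=b$.
\end{lemma}

\begin{proof}
We first determine the sign of $T$. By Lemma~\ref{second}, $T>0$ on $(b,a)$ wherever $A_2=3\eta+(2-D/2)\sigma$ is positive. This holds near $x=b$, and everywhere if $D\le4$. If $D>4$ and $T=0$ at a point of $(b,a)$, then $A_2<0$ there, hence $A_1<0$. Then $G>0$ by (\ref{T2}), and $T_t<0$ by (\ref{Tt}). So in all cases $T$ is positive near $b$ and changes sign at most once.

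By (\ref{N}), $N$ first increases and then possibly decreases. We have $J=sVg\dot g/(2D)$, so (\ref{initial}) gives, at $x=b$,
\begin{equation}\label{atb}
\ddot J=0,\qquad\dddot M=\frac{\kappa M}V=\frac{\kappa g\nu}D,\qquad N=-\frac{\kappa J}V\ge0 .
\end{equation}
Near $x=a$, the relation $J\simeq(a-x)^{D/2+1}$ gives
\[
\Big(\frac{\ddot J}J\Big)_x=\frac{D(D+2)\,\dot a^2}{2(a-x)^3}\big(1+O(a-x)\big)>0,
\]
so $N>0$ there. It follows that $N>0$ on $(b,a)$. Hence $\ddot J/J$ increases from $0$, and $\ddot J>0$ on $(b,a)$.

Now differentiate (\ref{identity}) twice in $\alpha$ at $x=b$. There are no boundary terms, because $J$ and $\dot J$ vanish at $x=a$ and $\ddot J$ is integrable. On the left, $K\omega=J+K\sigma$, and $(K\sigma)^{\displaystyle\cdot\cdot}=K\dddot s/s=\kappa pg/D$. Using (\ref{atb}) we obtain
\begin{equation}\label{key}
\frac{g\Phi}D\,(P-\nu)\Big|_{x=b}\;\kappa=\int_b^a\Phi''\,\ddot J\,dx .
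\end{equation}
The right side is positive, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cusp}]
If $D\le2$, then $\nu<2$, so $P>\nu$ by (\ref{signs}). Lemma~\ref{third} gives $\kappa>0$.

For larger $D$ we continue in the dimension. By Lemma~\ref{third} and (\ref{ell}), every critical point of $\ell$ is nondegenerate. Therefore the set
\[
\mathcal Z=\{(a,D)\in\mathbb R\times[2,9]:\ \ell'(a)=0,\ \ell''(a)>0\}
\]
is closed. At a point of $\mathcal Z$ we have $b=\ell(a)<u_1<a$, and Lemma~\ref{third} gives $p(b)<9\Phi(b)<9\Phi(u_1)$. By Lemma~\ref{threshold} and (\ref{bounds}),
\[
\frac{2(a-u_1)f(u_1)}{f(a)}\le p(u_1)\le9C\,\Phi(u_1).
\]
Since $f(a)=o(a)$, the set $\mathcal Z$ is compact. Its projection to $[2,9]$ is thus closed, and it is relatively open by the implicit function theorem. The projection does not contain $2$, so it is empty.
\end{proof}

\section{The Solution Curve}
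\label{Curve}

We can now state the main result. The interval $I$ is again arbitrary, and solutions are classical solutions with values in $I$.

\begin{theorem}\label{curve}
Let $f$ satisfy Assumption~\ref{A} and let $1\le D\le9$. There is $b_c\in[u_*,\infty)$, finite if $I=\mathbb R$, such that the following holds for $b\in I$.

(i) If $b\ge b_c$, then (\ref{EL}) has exactly one solution for every $\mu>0$. It is stable and $S_a>0$, with one exception: for $b=b_c$ there is one point $a_c$ at which the solution is marginal and $S_a=S_{aa}=0<S_{aaa}$.

(ii) If $b<b_c$, there are $a_+>a_->b$ such that the solution with central value $a$ is unstable for $a_-<a<a_+$, marginal for $a=a_\pm$, and stable otherwise. We have $S_a>0$ outside $[a_-,a_+]$, and $S_{aa}(a_-,b)<0<S_{aa}(a_+,b)$. In particular, for each $\mu$ at most two solutions are stable or marginal.

(iii) If $b<b_c$ and $D\le2$, then $S_a<0$ on $(a_-,a_+)$. The solution curve is exactly S-shaped.
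\end{theorem}

\begin{proof}
Suppose first that $I=\mathbb R$. By Lemma~\ref{threshold}, $\ell$ attains its maximum $b_c$ at some point $a_c$. By Theorem~\ref{cusp} it has no other critical point, since between two maxima there would be a minimum. For $b<b_c$, let $a_-<a_c<a_+$ be the two roots of $\ell(a)=b$. Parts (i) and (ii) follow from (\ref{ell}) and from the fact that $S_a>0$ when $b>\ell(a)$.

For (iii) it suffices to show that $w$ has at most one zero. This is known \cite{DL,KLO}, and we include the short argument. Suppose that $r_1<r_2$ are the first two zeros, and let $\zeta=p(r_1)-p$. As $\nu<2$, the function $\zeta$ is strictly decreasing in $r$. By (\ref{L}),
\[
L\zeta=f'(u)\,[\,p(r_1)-2\Phi(u)\,],
\]
and the bracket is strictly increasing in $r$. Formula (\ref{green}) on $[0,r_1]$ shows that the bracket vanishes in $(0,r_1)$. So $wL\zeta<0$ on $(r_1,r_2)$. But on $[r_1,r_2]$ the right side of (\ref{green}) equals $-r_2^{D-1}\zeta(r_2)w_r(r_2)>0$, a contradiction.

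For general $I$, define $\ell(a)$ only when $w$ vanishes before $u$ leaves $I$. Let $b_c=\sup\ell$, with $b_c=u_*$ if $\ell$ is nowhere defined. Given $b$, apply the case $I=\mathbb R$ to an extension of $f$ from $[b_0,\infty)$, where $u_*<b_0<b$. The extension changes neither the set $\{\ell\ge b_0\}$ nor the values of $\ell$ on it.
\end{proof}

\section{Phase Transitions}
\label{Phase}

In this section $I=\mathbb R$ and $D\in\{1,\dots,9\}$. We write $\mu_c=S(a_c,b_c)$, and we call $a<a_-$ the lower branch and $a>a_+$ the upper branch. By (\ref{bounds}), the central values of maximizers of (\ref{free}) stay bounded when $(b,\mu)$ stays in a compact set. Limits of maximizers are maximizers.

\subsection{First-order phase transition}

\begin{proposition}\label{switch}
For $b<b_c$ there is $\mu_{\rm cr}(b)$ with
\begin{equation}\label{overlap}
S(a_+,b)<\mu_{\rm cr}(b)<S(a_-,b)
\end{equation}
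such that (\ref{free}) has a unique maximizer for $\mu\ne\mu_{\rm cr}$. It lies on the lower branch for $\mu<\mu_{\rm cr}$ and on the upper branch for $\mu>\mu_{\rm cr}$. For $\mu=\mu_{\rm cr}$ there are exactly two maximizers $u^{(1)}\le u^{(2)}$, one on each branch.
\end{proposition}

\begin{proof}
A maximizer cannot be unstable. At $a=a_\pm$, take $\alpha=a$ in (\ref{zw}). Since $z(R)=gS_{aa}/(2D)\ne0$, we get $\int_0^Rf''w^3r^{D-1}dr\neq0$. In the direction $w$ the functional then has zero second variation and nonzero third variation. So the marginal solutions are not maximizers either, and for each $\mu$ there is at most one maximizer on each branch.

Let $\mathcal G_\mu[u]=\langle\mu F(u)-\frac12|\nabla u|^2\rangle$, and let $u,\tilde u$ be maximizers for $\mu<\tilde\mu$. Then
\begin{align*}
0&\ge\mathcal G_\mu[\min(u,\tilde u)]+\mathcal G_{\tilde\mu}[\max(u,\tilde u)]-\mathcal G_\mu[u]-\mathcal G_{\tilde\mu}[\tilde u]\\
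&=(\tilde\mu-\mu)\big\langle F(\max(u,\tilde u))-F(\tilde u)\big\rangle ,
\end{align*}
so $u\le\tilde u$. Only the lower branch exists for small $\mu$, and only the upper branch for large $\mu$. Hence the maximizer changes branch exactly once. The one-sided limits at that value of $\mu$ are two ordered maximizers. Neither is marginal, which gives (\ref{overlap}).
\end{proof}

We return to the recursion, for which $f(u)=e^u/(1+e^u)$ satisfies Assumption~\ref{A}. Put $\rho_c=e^{b_c}$.

\begin{theorem}\label{phase}
Let $1\le D\le9$, $q>0$ and $\mathbb E[b_0^q]<\infty$. The function $\mu_{\rm cr}$ is analytic and strictly decreasing on $(-\infty,b_c)$, and tends to $\mu_c$ at $b_c$. Both first derivatives of $\lambda_q(\rho,\beta)$ jump across the line
\[
2q\beta=\mu_{\rm cr}(\log\rho),\qquad0<\rho<\rho_c .
\]
Away from this line and its endpoint $(\rho_c,\mu_c/2q)$, the Lyapunov exponent is real analytic.
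\end{theorem}

\begin{proof}
A solution with $S_a>0$ continues analytically in $(b,\mu)$, and so does the value of the functional on it. Off the line and its endpoint the maximizer is unique and has $S_a>0$. Maximizers for nearby parameters converge to it, so $\mathcal F$ is analytic there.

Near a point of the line, the same argument gives $\mathcal F=\max(\mathcal F_1,\mathcal F_2)$ with $\mathcal F_j$ analytic. By stationarity,
\[
\partial_b\mathcal F_j=\langle f(u^{(j)})\rangle,\qquad
\partial_\mu(\mu\mathcal F_j)=\langle F(u^{(j)})\rangle .
\]
Both quantities are strictly larger for $j=2$. This gives the jumps. The implicit function theorem for $\mathcal F_1=\mathcal F_2$ shows that $\mu_{\rm cr}$ is analytic with negative derivative. As $b\uparrow b_c$ we have $a_\pm\to a_c$, so $\mu_{\rm cr}\to\mu_c$ by (\ref{overlap}).
\end{proof}

\subsection{Second-order phase transition and critical exponents}

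The order parameter is the density $d=\partial_b\mathcal F=\langle f(u)\rangle$. It is the value of $g$ at the level $b$.

\begin{proposition}
The jump of $d$ across the transition line lies between two positive multiples of $(b_c-b)^{1/2}$ as $b\uparrow b_c$. For $b=b_c$ there is $c>0$ such that
\[
d(\mu)-d(\mu_c)\sim c\,(\mu-\mu_c)^{1/3},\qquad\mu\to\mu_c .
\]
\end{proposition}

\begin{proof}
Near $(a_c,b_c)$ both $g_a$ and $S_{aaa}$ lie between positive constants, by (\ref{signs}) and Theorem~\ref{cusp}. The second statement follows from Taylor's formula.

Since $\ell''(a_c)<0$, the gap $\gamma=a_+-a_-$ is of exact order $(b_c-b)^{1/2}$. As $S_a$ vanishes at $a_\pm$, we have $S(a_-,b)-S(a_+,b)=O(\gamma^3)$. On the two stable branches near $a_c$, Taylor's formula gives $|S(a,b)-S(a_\pm,b)|\ge c'|a-a_\pm|^3$. By (\ref{overlap}), the central values of the two maximizers lie within $O(\gamma)$ of $a_-$ and $a_+$. Their difference is thus of exact order $\gamma$.
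\end{proof}

\section{The Perturbed Gelfand Problem}
\label{Comb}

\begin{theorem}\label{comb}
For each $D\in\{1,\dots,9\}$ there is $\varepsilon_c\in(0,\frac14)$ with the following properties.

(i) If $\varepsilon\ge\varepsilon_c$, then (\ref{gelfand}) has exactly one positive solution for every $\Lambda>0$, and $v(0)$ increases with $\Lambda$.

(ii) If $0<\varepsilon<\varepsilon_c$, there are $0<\Lambda_1<\Lambda_2$ such that (\ref{gelfand}) has exactly two stable positive solutions for $\Lambda_1<\Lambda<\Lambda_2$, and exactly one for every other $\Lambda>0$.

(iii) If $0<\varepsilon<\varepsilon_c$ and $D\le2$, the solution curve has exactly two turning points, both nondegenerate. There are exactly three positive solutions for $\Lambda_1<\Lambda<\Lambda_2$, two for $\Lambda=\Lambda_1$ or $\Lambda_2$, and one otherwise.
\end{theorem}

\begin{proof}
We use the change of variables of \cite{DL}, with a shift. The function $u=\varepsilon+\varepsilon^2v$ solves (\ref{EL}) with
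\[
f(u)=e^{-1/u},\qquad b=\varepsilon,\qquad\mu=\Lambda\varepsilon^2e^{1/\varepsilon}.
\]
Here $I=(0,\infty)$ and $\Phi(u)=u^2$, so Assumption~\ref{A} holds. Let $\varepsilon_c=b_c$. The three statements follow from Theorem~\ref{curve}, with $\Lambda_1$ and $\Lambda_2$ corresponding to $S(a_+,b)$ and $S(a_-,b)$. The inequality $\Lambda_1<\Lambda_2$ is (\ref{overlap}) for an extension of $f$.

It remains to locate $b_c$. If $\ell(a)=b$, then (\ref{green}) with $\zeta=u-b$ gives
\[
\int_0^Rwf'(u)\,(u-b-u^2)\,r^{D-1}dr=0 .
\]
This is impossible for $b\ge\frac14$, so $b_c<\frac14$.

As $a\to0$, the rescaled nonlinearity $f(a+a^2y)/f(a)=e^{y/(1+ay)}$ converges to $e^y$, locally uniformly with its derivatives. For the exponential, (\ref{identity}) gives $P(\eta+\sigma)=2\eta+\nu\sigma$ while $w>0$. So $P>\nu$ when $\nu<2$, and the proof of Lemma~\ref{threshold} shows that $w$ has a simple zero; see also \cite{JL}. This zero persists for small $a>0$. Hence $b_c>0$.
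\end{proof}

\begin{remark}
Theorem~\ref{curve} also covers the Arrhenius law with a prefactor, $f(u)=u^me^{-1/u}$ with $0\le m<1$. In this case $\Phi=u^2/(1+mu)$ and $\Phi''=2/(1+mu)^3$. It covers as well the Hill functions $f(u)=u^k/(1+u^k)$ with $k>0$, for which $\Phi=(u+u^{k+1})/k$.
\end{remark}

\section{Summary and conclusions}

The moment Lyapunov exponents of the recursion (\ref{rec}) and the steady states of a reacting body are described by the same boundary value problem. We have shown that convexity of $f/f'$ limits this problem to two stable branches and one critical point, in all dimensions up to nine. The reason is the identity (\ref{key}), which rules out degenerate cusps.

For the recursion, and for the associated lattice gas, this gives one first-order line and one critical point, with exponents $1/2$ and $1/3$. The case $D=1$ confirms the numerical picture of \cite{PZ}. For combustion it proves the S-shape conjecture in the disk. It also shows that a spherical body has a single activation energy at which ignition and extinction disappear.

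Two questions are not settled here. For $D\ge3$ we do not count the unstable solutions. For $D\ge10$, Lemma~\ref{third} still shows that cusps are nondegenerate, but our proof of their uniqueness relies on Lemma~\ref{threshold}, which does not apply.

\appendix

\section{The equations for the second and third variations}

We use (\ref{base})--(\ref{first}) together with
\[
\dot\nu=(D-\nu)\eta,\qquad\omega=\eta(1+\theta),\qquad\Xi=\omega\theta-\dot\theta,\qquad\Pi=-\dot\sigma-\sigma^2-2\sigma\eta .
\]

\emph{Proof of (\ref{Pi}).} At a fixed level $\dot t=-\sigma/2$, so $\dot w=z-\frac12\sigma w_t$. From $w=p\sigma/2$ we get $\dot w=\frac12p(\dot\sigma+\omega\sigma)$ and $w_t=\frac12p(2\eta+\nu\sigma)$. Hence $2z/p=\dot\sigma+\sigma^2+2\sigma\eta+\frac12\nu\sigma^2$.

\emph{Proof of (\ref{Xi}).} By (\ref{first}),
\[
\theta_t=2+(2-D)\theta+\nu\theta(2+\theta),\qquad\omega_t=(2-\nu)\omega+(D-\nu)\eta .
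\]
With $m=2\nu(1+\theta)+2-D$ we have $(\theta_t)^{\displaystyle\cdot}=m\dot\theta+(D-\nu)\eta\theta(2+\theta)$. By (\ref{rule}),
\[
\Xi_t=\omega_t\theta+2\omega\theta_t-(\theta_t)^{\displaystyle\cdot}
=m\Xi+\omega\big[2\theta_t-m\theta+(2-D)\theta\big].
\]
The bracket equals $4+2(\nu+2-D)\theta$.

\emph{Proof of (\ref{Gamma}).} We have $\Gamma=\dot X$ for $X=\log(s^D\dot g)$, and
\[
X_t=-2D+\nu+\eta_t/\eta=-D-\nu(1+\theta).
\]
By (\ref{rule}),
\[
\Gamma_t=-(D-\nu)\omega-\nu\dot\theta+\omega\big(D+\nu(1+\theta)\big)=\nu(\Xi+2\omega).
\]

\emph{Proof of (\ref{N}).} The first relation follows from $J_x=-\dot M$ and $\ddot J_x=-\dddot M$. For the second, differentiate $M=V(g-f)$ and $2J=pV\dot g$:
\begin{align*}
\dddot M-M\dddot V/V&=V\dddot g+3\dot V\ddot g+3\ddot V\dot g,\\
2\ddot J&=pV\dddot g+2(pV)^{\displaystyle\cdot}\,\ddot g+(pV)^{\displaystyle\cdot\cdot}\,\dot g .
\end{align*}
Here $pV$ is a constant times $gs^{1+D/2}$, and $V$ is a constant times $s^{D/2}$. Therefore
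\begin{align*}
\frac1{V\dot g}\Big(\frac{2\ddot J}p-\dddot M+\frac{M\dddot V}V\Big)
&=\frac{\ddot g}{\dot g}\Big(\frac{2(pV)^{\displaystyle\cdot}}{pV}-\frac{3\dot V}V\Big)+\frac{(pV)^{\displaystyle\cdot\cdot}}{pV}-\frac{3\ddot V}V\\
&=A_2\frac{\ddot g}{\dot g}+(D+2)\sigma\eta-(D-1)\dot\sigma+\Big(1+D-\frac{D^2}2\Big)\sigma^2 .
\end{align*}
Substituting $\ddot g/\dot g=\Gamma-D\sigma$ shows that this equals $T$. Since $V\dot g=2J/p$, we can combine this with (\ref{Mdot}) to get
\[
MN=\frac MV\big(\ddot J\dot V-J\dddot V\big)+\frac{2J^2T}p .
\]
On the other hand, $J_x=-\dot M$ and $M_x=-f'V$ give $(MN)_x=-f'(\ddot J\dot V-J\dddot V)$. Hence
\[
MN_x=(MN)_x+f'VN=\frac{2f'VJ^2T}{pM}.
\]

\emph{Proof of (\ref{T2}).} Since $\dot\eta/\eta=\Gamma-D\sigma-\eta$, we have
\[
\eta\Xi=\omega\sigma-\dot\sigma+\sigma\dot\eta/\eta=\sigma\Gamma-\dot\sigma-(D-1)\sigma^2 .
\]
So $\Pi=\eta\Xi-\sigma\Gamma-2\sigma A_1$. Insert this in the definition of $T$ and use $A_2-(D-1)\sigma=3A_1$.

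\emph{Proof of (\ref{Tt}).} From (\ref{first}), (\ref{Xi}) and (\ref{Gamma}),
\begin{align*}
(\eta\Xi)_t&=2\eta\Xi+4\omega A_1+\nu\sigma(\Xi+2\omega),\\
(A_1)_t&=2A_1-\nu(\eta+\omega),\\
G_t&=3\nu(\Xi+2\omega)-4(D-1)\omega .
\end{align*}
Differentiate (\ref{T2}). The terms $4(D-1)\omega A_1$ cancel, and the coefficient of $\nu(\Xi+2\omega)$ is $(D-1)\sigma+3A_1=A_2$.

\end{document}
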